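\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}[section]

\title{Visible Fairness from a List of Seats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When participants report only partial rankings, a priority violation is visible only if it involves a reported comparison. B\'o, Caspari and Khanna show that the mechanisms with no visible violation or waste are exactly the $m$-queue allocation mechanisms, a generalization of serial dictatorship. We give a one-paragraph proof. List the occupied seats in the priority order of their holders and put the empty seats last. Visible fairness and the queue rule then say the same thing: no participant reports a later entry above her own. The two zonal characterizations follow from a single bijection, and the characterization of strategy-proofness from the distributive law for sets. We also shorten the proofs of the two theorems on distributional constraints. All six theorems keep their original generality.

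\bigskip
\noindent\textbf{Keywords:} Matching, Serial Dictatorship, Partial Preferences

\noindent\textbf{JEL:} C78, D47, D78
\end{abstract}

\section{Introduction}

Civil services and universities often fill their positions by a merit list. A candidate can then object to her placement on two grounds. A position she prefers may have gone to someone below her on the list, or it may have been left empty. If candidates rank all positions, serial dictatorship is the only way to prevent both objections. In practice, the form a candidate fills in may record only some comparisons, such as those within a geographic zone.

\citet{BCK}, henceforth BCK, call a mechanism \emph{visibly fair} if the recorded comparisons never support either objection. Their main theorem identifies these mechanisms with the \emph{$m$-queue allocation mechanisms}, in which each candidate in turn receives a remaining position that is maximal in her report.

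This paper gives a simpler proof of that theorem. The idea is to \textbf{put the empty seats at the end of the queue}. An allocation becomes a list of all the seats, and the seats remaining at a candidate's turn are the tail of the list that starts with her own. The rest of that tail consists of exactly the seats she is entitled to complain about.

\subsection*{Summary of Results}

The six theorems below are due to BCK and carry the numbers they have in the May 2026 version of that paper. The original proofs are elementary. Our contribution is to remove most of their steps, in four places.

First, the original proof of Theorem~\ref{thm:queue} treats envy and waste by separate contradictions in one direction. In the other, it rebuilds the queue at each profile, extends the selectors to the remaining arguments, and argues by contradiction again. The list of seats replaces all three contradictions with one equivalence, which serves both directions. The selectors are then written down in one line.

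Second, BCK repeat their construction for zonal messages (Theorem~\ref{thm:zonal}) and again for messages that also rank the zones (Theorem~\ref{thm:ranked}). We show that choosing a maximal state and choosing an admissible zone are the same choice. Both theorems are therefore restatements of Theorem~\ref{thm:queue}.

Third, Theorem~\ref{thm:sp} equates strategy-proofness with expressiveness and weak availability. Its original proof has three separate arguments by contradiction. We write each of the three properties as membership in a set, and observe that the first set is the intersection of the other two.

Fourth, we give shortened versions of BCK's arguments for the two results on quotas. Theorem~\ref{thm:modular} is obtained without passing through Theorem~\ref{thm:sp}, and Theorem~\ref{thm:impossible} without first bounding the number of officers whose message spaces can reveal a comparison.

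\subsection*{Related Literature}

The closest work is BCK, which supplies the model, the definitions, the statements, and the instance used for Theorem~\ref{thm:impossible}. The link between fairness and maximality among the remaining states also drives their proof; what changes here is how it is established. We know of no other proof of their characterization, and we use none of their results.

For complete preferences, the connection between priority and queue allocation goes back to \citet{Svensson} and \citet{BS}. \citet{IMS} study stable matching with a master list, including ties. \citet{GPS} introduced detectable priority reversals, which BCK identify as a precursor of visible fairness.

Our tools are familiar. Splitting a capacity into seats and padding a matching with placeholders for vacancies are standard devices \citep[see, e.g.,][]{RS}. The proof of Theorem~\ref{thm:sp} uses the fact that a partial order is the intersection of its linear extensions \citep{Szpilrajn,DM}; we include the short argument for finite sets. The proof of Theorem~\ref{thm:modular} uses the principle that an agent cannot gain by lying when she chooses from a menu she cannot affect \citep{Hammond}.

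\bigskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:model} sets up the model. Section~\ref{sec:fair} states the main theorem and its zonal forms. Sections~\ref{sec:incentives} and~\ref{sec:quotas} treat incentives and quotas, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{sec:proofs} contains the proofs.

\section{Model and Definitions}\label{sec:model}

The data are:
\begin{enumerate}
\item \textbf{officers} $1,\dots,n$, numbered from highest to lowest priority;
\item a finite set $S$ of \textbf{states}, where state $s$ has $q_s\ge1$ seats and $N:=\sum_s q_s\ge n$;
\item for each officer $k$, a \textbf{preference} $\succ_k$, which is a strict total order on $S$ with weak part $\succsim_k$.
\end{enumerate}
An \textbf{allocation} is a list $a=(a_1,\dots,a_n)$ of states in which each $s$ occurs at most $q_s$ times. The states \textbf{available} to officer $k$ under $a$ form the set
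\[
S^k(a)=\bigl\{s\in S:\ |\{j<k:a_j=s\}|<q_s\bigr\}.
\]
This set depends only on $a_1,\dots,a_{k-1}$, and it is nonempty because $N\ge n$.

Officer $k$ sends a \textbf{message} $m_k$ from a set $M_k$. The message expresses a strict partial order $\succ_{m_k}$ on $S$. We write $s\succeq_{m_k}s'$ if $s\succ_{m_k}s'$ or $s=s'$, and call two states \textbf{comparable} if $\succeq_{m_k}$ relates them in some direction. A message is \textbf{truthful} for $\succ_k$ if ${\succ_{m_k}}\subseteq{\succ_k}$. As in BCK, each $M_k$ contains a truthful message for every preference. A \textbf{mechanism} $\psi$ assigns an allocation to each profile $m\in M=\prod_k M_k$.

For nonempty $X\subseteq S$, let
\[
G(X,m_k)=\{s\in X:\ \text{no } s'\in X \text{ has } s'\succ_{m_k}s\}.
\]
This set of \textbf{maximal} states is nonempty, since $X$ is finite and $\succ_{m_k}$ has no cycles.

\section{Visibly Fair Mechanisms}\label{sec:fair}

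\subsection{Visible Fairness}

\begin{defi}\label{def:fair}
An allocation $a$ is \textbf{visibly fair under $m$} if there are no officer $k$ and state $s\succ_{m_k}a_k$ such that
\begin{itemize}
\item[i)] $s=a_j$ for some officer $j>k$ (\emph{envy}), or
\item[ii)] $s$ has an empty seat under $a$ (\emph{waste}).
\end{itemize}
A mechanism $\psi$ is \textbf{visibly fair} if $\psi(m)$ is visibly fair under $m$ for every $m\in M$.
\end{defi}

\begin{defi}\label{def:queue}
A \textbf{selector} for officer $k$ is a function $g_k$ with $g_k(X,m)\in G(X,m_k)$ for all nonempty $X\subseteq S$ and all $m\in M$. A mechanism $\psi$ is an \textbf{$m$-queue allocation mechanism} if there are selectors such that, for every $m$, the allocation $a=\psi(m)$ satisfies
\[
a_k=g_k\bigl(S^k(a),m\bigr),\qquad k=1,\dots,n.
\]
\end{defi}

These equations determine $a_1,a_2,\dots,a_n$ in turn. They are BCK's procedure, which begins with all of $S$ and deletes a state when its last seat is taken.

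\begin{thm}\label{thm:queue}
The visibly fair mechanisms are exactly the $m$-queue allocation mechanisms.
\end{thm}

When every message is a total order, each $G(X,m_k)$ is a singleton, so there is no choice of selectors.

\begin{coro}
If all messages are total orders, the only visibly fair mechanism is serial dictatorship.
\end{coro}

The following example shows the device used in the proof.

\begin{example}
States $x,y,w$ have $2,1,2$ seats, and three officers receive $a=(x,y,w)$. Appending the empty seats gives
\[
\underbrace{x\quad y\quad w}_{\text{occupied}}\quad\underbrace{x\quad w}_{\text{empty}}.
\]
The tail starting at position $2$ contains $y$, $w$ and $x$, which are the states available to officer $2$. She has an objection exactly when she reports a later entry above $y$. Whether that entry is occupied or empty makes no difference.
\end{example}

\subsection{Two Special Message Spaces}

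Suppose each officer $k$ has a partition $Z_k$ of $S$ into \textbf{zones}. In a \textbf{zonal message space}, a message orders each zone totally and makes no other comparison. Write $\max z$ and $\min z$ for the best and worst states of zone $z$ in the message.

In a \textbf{zonal message space with ranking over zones}, a message also contains a strict total order $\triangleright$ on $Z_k$. The expressed relation is then the smallest strict partial order that contains the orders within zones and has $\max z\succ_{m_k}\min z'$ whenever $z\triangleright z'$. We handle both spaces at once by taking $\triangleright$ to be empty in the unranked one.

\begin{defi}
A zone $z\in Z_k$ is \textbf{admissible} at $(X,m_k)$ if it meets $X$ and it is not the case that
\[
X\cap z=\{\min z\}\quad\text{and}\quad \max z'\in X\ \text{ for some } z'\triangleright z.
\]
A \textbf{zone selection function} $\mathcal C_k$ picks an admissible zone $\mathcal C_k(X,m)$ for each nonempty $X$ and each $m$. A mechanism is a \textbf{partitioned priority mechanism} if there are such functions for which every outcome $a=\psi(m)$ satisfies
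\[
\{a_k\}=G\bigl(S^k(a),m_k\bigr)\cap\mathcal C_k\bigl(S^k(a),m\bigr),\qquad k=1,\dots,n.
\]
When zones are ranked, it is called a \textbf{ranked partitioned priority mechanism}.
\end{defi}

If $\triangleright$ is empty, every zone that meets $X$ is admissible. The definition thus covers both of BCK's classes.

\begin{thm}\label{thm:zonal}
With zonal message spaces, the visibly fair mechanisms are exactly the partitioned priority mechanisms.
\end{thm}

\begin{thm}\label{thm:ranked}
With zonal message spaces with ranking over zones, the visibly fair mechanisms are exactly the ranked partitioned priority mechanisms.
\end{thm}

\section{Incentives}\label{sec:incentives}

A \textbf{deviation} consists of an officer $k$, a profile $m$, and a message $\hat m_k\in M_k$. Denote her assignments before and after it by
\[
x=\psi(m)_k,\qquad y=\psi(\hat m_k,m_{-k})_k.
\]

\begin{defi}
A mechanism $\psi$ satisfies each property below if the stated condition holds for every deviation.
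\begin{itemize}
\item \textbf{Strategy-proofness}: $x\succsim_k y$ for every $\succ_k$ for which $m_k$ is truthful.
\item \textbf{Expressiveness}: $x$ and $y$ are comparable under $m_k$.
\item \textbf{Weak availability}: if $y\succsim_k x$ for some $\succ_k$ for which $m_k$ is truthful, then $y\in S^k(\psi(m))$.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:sp}
Among visibly fair mechanisms, strategy-proofness is equivalent to the conjunction of expressiveness and weak availability.
\end{thm}

Strategy-proofness requires $y$ to lie weakly below $x$ in the message. Expressiveness also allows $y$ to lie above $x$, and weak availability also allows $y$ to be available. Visible fairness says that these two allowances do not overlap.

\section{Achieving Distributional Objectives}\label{sec:quotas}

\subsection{Modular Upper-Bounds}

Give each officer $k$ a type $t_k$. A \textbf{modular upper-bound system} $H$ is a finite set of bounds $h=(\Xi_h,S_h,c_h)$, each consisting of a nonempty set of types, a set of states, and an integer cap $c_h\ge0$. Bound $h$ \textbf{covers} the pair $(k,s)$ if $t_k\in\Xi_h$ and $s\in S_h$.

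Given an assignment of some of the officers, the \textbf{load} of $h$ is the number of assigned pairs it covers, and $h$ is \textbf{slack} if its load is below $c_h$. The assignment \textbf{respects} $H$ if no load exceeds its cap. A mechanism respects $H$ if all its outcomes do.

\begin{defi}
The system $H$ is \textbf{sequentially solvent} if the following holds for every officer $k$. Whenever some (possibly none) of the other officers are assigned within capacities and respecting $H$, there is a state $s$ with an empty seat such that all bounds covering $(k,s)$ are slack.
\end{defi}

\subsection{Modular Priority Mechanism}

Put $s$ and $s'$ in the same zone of officer $k$ when the same bounds cover $(k,s)$ and $(k,s')$. Give her the zonal message space for this partition, and fix an order on her zones that does not depend on any message.

\begin{defi}
The \textbf{Modular Priority Mechanism} assigns officers $k=1,\dots,n$ in turn. Call a zone of officer $k$ \textbf{open} if, for each state $s$ in it, all bounds covering $(k,s)$ are slack under $a_1,\dots,a_{k-1}$.\footnote{BCK record closed zones with flags. Loads start at zero and rise by at most one per step, so a zone's flag is raised exactly when the zone is not open.} Let $z$ be the first open zone in her fixed order that meets $S^k(a)$. She receives the $m_k$-best state of $z\cap S^k(a)$.
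\end{defi}

\begin{thm}\label{thm:modular}
For every sequentially solvent $H$, the Modular Priority Mechanism is well defined, respects $H$, and is strategy-proof and visibly fair.
\end{thm}

\subsection{The Limit: Constrained Pareto Efficiency}

An allocation is \textbf{constrained Pareto efficient} if it respects $H$ and no allocation respecting $H$ makes every officer weakly better off and some officer strictly better off. A mechanism has this property if $\psi(m)$ has it at every preference profile for which $m$ is truthful.

\begin{thm}\label{thm:impossible}
There is an instance with a sequentially solvent $H$ in which, whatever the message spaces, no visibly fair mechanism that respects $H$ is constrained Pareto efficient.
\end{thm}

\section{Conclusion}\label{sec:conclusion}

Visible fairness is stated in terms of the seats that end up with later officers or with nobody. The queue rule is stated in terms of the seats that earlier officers have not taken. These are the same seats, and listing the empty ones last makes this apparent. The zonal and incentive characterizations then need only a description of the maximal states and an identity between sets.

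\appendix
\section{Appendix: Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:queue}}

\textit{The visibly fair mechanisms are exactly the $m$-queue allocation mechanisms.}

\begin{proof}
Append the empty seats of an allocation $a$ as $a_{n+1},\dots,a_N$, so that each state $s$ occurs exactly $q_s$ times in the list. Then $s$ occurs fewer than $q_s$ times before position $k$ exactly when it occurs from position $k$ on, so $S^k(a)=\{a_k,\dots,a_N\}$. A violation of visible fairness is a comparison $a_j\succ_{m_k}a_k$ with $k\le n$ and $j>k$ (envy if $j\le n$, waste if $j>n$). Hence
\begin{equation}\label{eq:key}
a\text{ is visibly fair under }m
\iff
a_k\in G\bigl(S^k(a),m_k\bigr)\text{ for all }k\le n.
\end{equation}
Outcomes of an $m$-queue allocation mechanism satisfy the right side by definition. Conversely, given a visibly fair $\psi$, let $g_k(X,m)$ be $\psi(m)_k$ if that state is in $G(X,m_k)$, and any element of $G(X,m_k)$ otherwise. By \eqref{eq:key}, $a=\psi(m)$ satisfies $a_k=g_k(S^k(a),m)$ for all $k$.
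\end{proof}

\subsection{Proof of Theorems~\ref{thm:zonal} and~\ref{thm:ranked}}

\textit{With (ranked) zonal message spaces, the visibly fair mechanisms are exactly the (ranked) partitioned priority mechanisms.}

\begin{proof}
The comparisons that generate $\succ_{m_k}$ are already transitive. Indeed, a cross-zone comparison starts at the top of one zone and ends at the bottom of another, so a within-zone comparison can neither precede nor follow it. Two consecutive comparisons are therefore of the same kind, and they compose by transitivity of the zone's order or of $\triangleright$. So $\succ_{m_k}$ contains no further comparisons.

Let zone $z$ meet $X$. Only the best state of $X\cap z$ can be maximal in $X$. It fails to be maximal exactly when it is $\min z$ and $\max z'\in X$ for some $z'\triangleright z$, that is, when $z$ is not admissible. Thus sending a state to its zone is a bijection from $G(X,m_k)$ onto the admissible zones. This bijection turns selectors into zone selection functions and back without changing any assignment. Theorem~\ref{thm:queue} completes the proof.
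\end{proof}

\subsection{Proof of Theorem~\ref{thm:sp}}

\textit{Among visibly fair mechanisms, strategy-proofness is equivalent to the conjunction of expressiveness and weak availability.}

\begin{proof}
Fix a deviation, with assignments $x$ and $y$, and put
\[
D=\{s:x\succeq_{m_k}s\},\qquad U=\{s:s\succ_{m_k}x\},\qquad A=S^k(\psi(m)).
\]
If $y\in D$, then $x\succsim_k y$ whenever $m_k$ is truthful for $\succ_k$. If $y\notin D$, then $m_k$ is truthful for some preference with $y\succ_k x$. To build one, list the set $Y=\{s:s\succeq_{m_k}y\}$ and then its complement, each by repeatedly removing a maximal state. By transitivity, no state outside $Y$ is reported above a state in $Y$, so the list extends $\succ_{m_k}$. It puts $y\in Y$ before $x\notin Y$.

Since also $x\in A$, the three conditions on this deviation read
\[
\underbrace{y\in D}_{\text{strategy-proofness}},\qquad
\underbrace{y\in D\cup U}_{\text{expressiveness}},\qquad
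\underbrace{y\in D\cup A}_{\text{weak availability}}.
\]
By \eqref{eq:key}, $U\cap A=\varnothing$. Therefore $(D\cup U)\cap(D\cup A)=D\cup(U\cap A)=D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modular}}

\textit{For every sequentially solvent $H$, the Modular Priority Mechanism is well defined, respects $H$, and is strategy-proof and visibly fair.}

\begin{proof}
Suppose $a_1,\dots,a_{k-1}$ respect the capacities and $H$, as is true for $k=1$. Solvency gives an available state whose covering bounds are slack. The same bounds cover its whole zone, so that zone is open and step $k$ is defined. The step takes an empty seat and raises only the loads of slack bounds, each by one. Hence the capacities and $H$ remain respected.

Officer $k$'s menu $z\cap S^k(a)$ depends only on the messages of earlier officers, and a truthful message selects her favorite state in it. This is strategy-proofness. Finally, $a_k$ is $m_k$-best in the menu and incomparable with every state outside $z$. So $a_k\in G(S^k(a),m_k)$, and \eqref{eq:key} gives visible fairness.
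\end{proof}

\subsection{Proof of Theorem~\ref{thm:impossible}}

\textit{There is an instance with a sequentially solvent $H$ in which, whatever the message spaces, no visibly fair mechanism that respects $H$ is constrained Pareto efficient.}

\begin{proof}
Take BCK's instance: three officers of one type, states $s$ and $s'$ with two seats each, and a single bound allowing one officer at $s$. It is solvent, since an officer can go to $s$ if nobody is there, and otherwise $s'$ holds at most one of the other two. Every allocation respecting $H$ puts two officers at $s'$ and one at $s$, leaving a seat of $s$ empty.

Let $\psi$ be visibly fair and respect $H$. Have everyone send a message truthful for $s\succ s'$. The two officers assigned to $s'$ have not reported $s$ above $s'$, by visible fairness, nor the reverse, by truthfulness. Their messages are thus truthful for both preferences.

Keep those two messages, and let the third officer send one that is truthful for $s'\succ s$. At least one of the first two officers, say $j$, is again assigned to $s'$. The new profile is truthful when $j$ prefers $s$ and the other two prefer $s'$. Swapping $j$ with the holder of $s$ then benefits both and respects $H$, so $\psi$ is not constrained Pareto efficient.
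\end{proof}

\end{document}
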